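\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,algorithm,algpseudocode}
\newcommand{\E}{\mathbb{E}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\CE}{\mathrm{CE}}
\newcommand{\Reg}{\mathrm{Reg}}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}

\title{Online Bin Packing with Known $T$ and Unknown Distribution:\\
$o(\sqrt T)$ Regret and a Sharp Constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study online bin packing when the number of items $T$ is known and their size distribution is not. Liu and Li proved regret bounds of $(10+o(1))\sqrt T$ for i.i.d.\ sizes and $(12+o(1))\sqrt T$ for randomly permuted sizes. We give a polynomial-time algorithm, with no knowledge of the distribution $F$, whose regret is $o(\sqrt T)$ for every fixed $F$. Uniformly in $F$, the same algorithm uses at most $T\cdot\CE(F)+\sqrt{T/(2\pi)}+O(T^{3/7}\ln T)$ bins in expectation, where $\CE(F)$ is the asymptotically optimal number of bins per item. The constant $1/\sqrt{2\pi}$ is the best possible, even offline. Against the hindsight optimum, two variants reduce the worst-case constants $10$ and $12$ to $0.3$ and $\sqrt{2/(3\pi)}<0.461$. The algorithm steers its supply of slots by a potential that simulates the future arrivals, and corrects the accumulated imbalance once, shortly before the end.
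\end{abstract}

\section{Introduction}

In online bin packing, each arriving item must be assigned irrevocably to a bin of capacity one. The \emph{regret} of an algorithm is the number of bins it uses beyond the hindsight optimum. We assume that the horizon $T$ is known and consider two input models. In the \emph{stochastic model}, the sizes are i.i.d.\ from an unknown distribution $F$. In the \emph{random permutation model}, an arbitrary list is presented in uniformly random order. Table~\ref{tab} places our bounds among the earlier ones.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|c|c|c}
\toprule
 & Regret (leading term) & Distr. & Remarks\\\hline
Shor \cite{shor91} & $O(\sqrt{T\ln T})$ & Unif$[0,1]$ & Unknown $T$\\
\cite{csirik,gupta} & $O(B\sqrt T)$ & Int.\ supp. & Bin size $B$\\
Banerjee, Freund \cite{bf} & $O_F(1)$ & Int.\ supp. & Known $T$ and $F$\\
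Rhee, Talagrand \cite{rt93} & $O(\sqrt T\ln^{3/4}T)$ & General & Unknown $T$\\
Liu, Li \cite{ll} & $10\sqrt T$ & General & Known $T$\\
Liu, Li \cite{ll} & $12\sqrt T$ & Ran.\ perm. & Known $T$\\\hline
Theorem \ref{thm:main}(a) & $\sqrt{T/(2\pi)}$ & General & Against $T\cdot\CE(F)$; optimal\\
Theorem \ref{thm:main}(b) & $o(\sqrt T)$ & General & Every fixed unknown $F$\\
Theorem \ref{thm:hind} & $0.3\sqrt T$ & General & Uniform in $F$\\
Theorem \ref{thm:perm} & $0.461\sqrt T$ & Ran.\ perm. & Uniform in the list\\
\bottomrule
\end{tabular}
\caption{Upper bounds for average-case online bin packing. The last four rows assume known $T$.}
\label{tab}
\end{table}

\textbf{Uniform sizes.} For Unif$[0,1]$, Shor \cite{shor86,shor91} showed that the optimal online waste has order $\sqrt T$ with a known horizon and $\sqrt{T\ln T}$ without one. These results rest on matching small items with large ones.

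\textbf{Integer sizes.} The potential-based algorithms of \cite{csirik,gupta} have bounds that grow with the bin size. Banerjee and Freund \cite{bf} obtain bounded regret when both $T$ and $F$ are known, with a constant that depends on the instance. None of these bounds covers continuous sizes.

\textbf{General distributions.} Write $\cX_T=\{X_1,\dots,X_T\}$ and $\CE(F)=\lim_T\E[\OPT(\cX_T)]/T$. Rhee and Talagrand \cite{rt89} described the limit law of $(\OPT(\cX_T)-T\cdot\CE(F))/\sqrt T$ by a Gaussian process. They later gave an online algorithm for arbitrary $F$ \cite{rt93}. The closest work to ours is that of Liu and Li \cite{ll}. At geometrically spaced times, their algorithm packs the past items offline and uses this packing as a template for the next ones. Their stochastic regret bound comes from showing that it uses at most $T\cdot\CE(F)+(10+o(1))\sqrt T$ bins in expectation.

\subsection{Our Contribution}

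We make the same assumptions as \cite{ll}.
\begin{itemize}
\item \emph{Regret $o(\sqrt T)$.} A single algorithm has regret $o(\sqrt T)$ for every fixed $F$. Its bin count therefore has the same limit law, at scale $\sqrt T$, as the offline optimum. We also prove a quantitative version that is uniform in $F$ and averaged over horizons.
\item \emph{The sharp constant for the benchmark $T\cdot\CE(F)$.} The worst-case excess of this algorithm over $T\cdot\CE(F)$ is $(1+o(1))\sqrt{T/(2\pi)}$, and so is that of the offline optimum.
\item \emph{Worst-case regret in both models.} The constants $10$ and $12$ in Theorems 1 and 2 of \cite{ll} become $0.3$ and $0.461$. We do not claim that these two constants are optimal.
\end{itemize}

\subsection{Other Literature}

For the competitive ratio, Ayyadevara et al.\ \cite{adks} achieve $1+\epsilon$ on i.i.d.\ input. A recent preprint \cite{recent} obtains ratio one in both of our models, also for an unknown horizon.

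We use several known ideas. Filling the slots of an offline packing comes from \cite{rt93,ll}, and grouping by order statistics from \cite{vl}. The symmetry of maximal dual feasible functions appears in \cite{cn}. Folding sizes about $1/2$ is classical for symmetric distributions \cite{cl}. Potentials defined by a simulated future go back to Cover \cite{cover}; see also \cite{rss}. Gradients of potentials serve as prices in \cite{gupta,ad}, and the entropic smoothing is that of \cite{nesterov}.

Section~\ref{sec:model} gives the algorithm and the part of the analysis common to both models. Section~\ref{sec:stoc} treats the stochastic model. Section~\ref{sec:perm} treats random permutations and the running time, and Section~\ref{sec:disc} states what remains open.

\section{Model Setup and Algorithm}\label{sec:model}

Sizes lie in $(0,1]$, and $N^\pi$ is the number of nonempty bins used by the online algorithm. In the random permutation model, $F$ denotes the empirical distribution of the whole list. All constants in $O(\cdot)$ are absolute. We assume that $T$ exceeds an absolute constant; for smaller $T$, each item gets its own bin.

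Let $\OPT_f\le\OPT$ be the value of the configuration LP, which covers the items by a fractional collection of feasible bins. We use two known algorithms.

\begin{proposition}[Karmarkar and Karp \cite{kk}]\label{prop:kk}
Any list $\cX$ can be packed in polynomial time into $\OPT_f(\cX)+O(\ln^2(|\cX|+2))$ bins.
\end{proposition}

\begin{proposition}[Theorem 4 in \cite{ll}]\label{prop:ll}
There is a polynomial-time online algorithm that, given $n$, packs any randomly permuted list $\cX$ of $n$ items into $\OPT(\cX)+O(\sqrt n)$ bins in expectation.
\end{proposition}

\subsection{Dual Feasible Functions}

\begin{definition}
Let $\cD$ be the convex set of nondecreasing functions $u:[0,1]\to[0,1]$ such that $u(x)+u(1-x)=1$ for all $x$, and $\sum_iu(x_i)\le1$ whenever $\sum_ix_i\le1$. For a finite signed measure $\nu$ on $[0,1]$, write $\nu(u)=\int u\,d\nu$ and
\[
\varphi(\nu)=\sup_{u\in\cD}\nu(u),\qquad \|\nu\|_K=\sup_I|\nu(I)|,
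\]
where $I$ ranges over the \emph{upper intervals} $(x,1]$ and $[x,1]$.
\end{definition}

The function $\varphi$ is subadditive and positively homogeneous. Since $u=\int_0^1\mathbf 1\{u>z\}\,dz$,
\begin{equation}\label{eq:lip}
|\varphi(\nu)-\varphi(\nu')|\le\|\nu-\nu'\|_K.
\end{equation}

\begin{lemma}\label{lem:dual}
Let $s_1,\dots,s_J\in(0,1]$. Suppose that $y\ge0$ satisfies
\begin{equation}\label{eq:dual}
\textstyle\sum_jc_jy_j\le1\quad\text{for all }c\in\mathbb Z_{\ge0}^J\text{ with }\sum_jc_js_j\le1.
\end{equation}
Then some $u\in\cD$ has $u(s_j)\ge y_j$ for all $j$. Consequently $\OPT_f(\cX)=\varphi(\sum_{x\in\cX}\delta_x)$.
\end{lemma}

\begin{proof}
Let $v(x)=\max\{\sum c_jy_j:c\in\mathbb Z^J_{\ge0},\ \sum c_js_j\le x\}$. This function is nondecreasing and superadditive, with $v(0)=0$, $v(1)\le1$ and $v(s_j)\ge y_j$. Put $u(x)=v(x)$ for $x<1/2$, $u(1/2)=1/2$, and $u(x)=1-v(1-x)$ for $x>1/2$. As $v(x)+v(1-x)\le1$, the function $u$ is nondecreasing and $u\ge v$.

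Let $x_1\ge x_2\ge\cdots$ be positive with sum at most $1$. If $x_1<1/2$, then $\sum u(x_i)\le v(1)\le1$. If $x_1$ is the only term that is at least $1/2$, then $\sum_{i\ge2}u(x_i)\le v(1-x_1)\le1-u(x_1)$. Otherwise there are exactly two terms, both equal to $1/2$. Thus $u\in\cD$. The last claim follows by LP duality, because \eqref{eq:dual} describes the dual of the configuration LP.
\end{proof}

\subsection{The Algorithm}

Fix a parameter $\epsilon\in[T^{-1/7}\ln T,\ 1/\ln T]$ and set
\begin{gather*}
J=\lceil\sqrt{T/\epsilon}\,\rceil,\qquad k=\lceil\epsilon T/J\rceil,\qquad L=kJ,\qquad n=L-1,\qquad M=T-n,\\
\tau=M-10L,\qquad \Delta=\sqrt{\epsilon T\ln T},\qquad \eta=\Delta/(\epsilon T).
\end{gather*}
These choices give
\begin{equation}\label{eq:par}
\epsilon T\le L\le2\epsilon T,\qquad k\le T/J\le\sqrt L=O(\Delta),\qquad \epsilon^2k\ge\tfrac12\ln^{7/2}T,\qquad \frac{\ln(J+1)}{\eta}\le\Delta.
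\end{equation}
The algorithm has a learning phase of $n$ items, a steering phase of $\tau$ items, and a closing phase of $10L$ items.

\textbf{Types.} Give each item an independent uniform label in $[0,1]$, and order the \emph{keys} (size, label) lexicographically. Among the first $n$ keys, those of ranks $k,2k,\dots,(J-1)k$ cut the key space into $J$ intervals, each containing its right endpoint. An item has \emph{type} $j$ if its key is in the $j$th interval. Let $s_j$ be the size of the key of rank $jk$, and let $s_J=1$. An item of type $j$ has size in $[s_{j-1},s_j]$, where $s_0=0$. Let $j_t$ be the type of item $n+t$, and let $S_t=e_{j_1}+\dots+e_{j_t}$, where $e_j$ is the $j$th unit vector.

We identify $a\in\mathbb R^J$ with the measure $\sum_ja_j\delta_{s_j}$ and put $\|a\|=\max_j|\sum_{i\ge j}a_i|$. Then $\|a\|_K\le\|a\|\le\|a\|_1$. Let
\[
q=(1/J,\dots,1/J),\qquad A=\{a\in\mathbb R^J:|a_j-1/J|\le\epsilon/J\text{ for all }j\}.
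\]

\textbf{Slots.} The operation $\textsc{Order}(v)$ first replaces any negative coordinates of $v$ by zero. It then rounds every tail sum $\sum_{i\ge j}v_i$ up, which defines a nonnegative integer vector $[v]$. Finally it packs $[v]_j$ empty \emph{slots} of type $j$ and size $s_j$, for all $j$, into new bins by Proposition~\ref{prop:kk}. For $v\ge0$, every tail sum and every coordinate of $[v]-v$ is at most $1$ in absolute value.

The operation $\textsc{Place}$ puts an item of type $j$ into a vacant slot of the smallest available type $i\ge j$. If there is none, the item \emph{overflows} into a bin of its own.

\textbf{Rules.} The following objects are used only in the analysis. Let $\cF_0$ contain the first $n$ keys and, in the permutation model, the unordered set of all keys. Let $\cF_t$ also contain $j_1,\dots,j_t$, and let $P_t$ be the law of $j_t$ given $\cF_{t-1}$. Define an $\cF_0$-measurable probability vector $\mu$ as follows. In the stochastic model, $\mu$ is the common value of all $P_t$. In the permutation model, $\mu=S_M/M$. A \emph{run} is a sequence of at least $L$ consecutive items after the learning phase. Let $\cG$ be the event that $\mu$ and the vector of type frequencies of every run belong to $A$.

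\begin{definition}\label{def:rule}
A \emph{rule} specifies, for $t\le\tau$, deterministic numbers $\lambda_t,w_t\in[0,1]$, a vector $b_t$ computed from $j_1,\dots,j_{t-1}$, and a vector $V_t$ computed from $j_1,\dots,j_t$, such that
\begin{enumerate}
\item[(i)] $V_t=\lambda_t\mu+w_t(e_{j_t}-P_t)$;
\item[(ii)] $\|b_t\|_1\le3$, and on $\cG$ every coordinate of $b_t+\lambda_ta$, $a\in A$, is within $3\epsilon/J$ of $1/J$.
\end{enumerate}
The \emph{basic rule}, for the stochastic model, is $\lambda_t=w_t=1$, $b_t=0$, $V_t=e_{j_t}$.
\end{definition}

\textbf{Potential.} Let $\cY$ be the set of vectors $0\le y_1\le\dots\le y_J\le1$ that satisfy \eqref{eq:dual}, and let $\psi(a)=\max_{y\in\cY}\langle y,a\rangle$. Every $u\in\cD$ restricts to a point of $\cY$. Together with Lemma~\ref{lem:dual}, this gives
\begin{equation}\label{eq:psi}
\varphi(a)\le\psi(a)\ \text{ for all }a,\qquad\varphi(a)=\psi(a)\ \text{ for }a\ge0.
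\end{equation}
Let $\Ent(y)$ be the entropy of the probability vector $Dy=(y_1,y_2-y_1,\dots,y_J-y_{J-1},1-y_J)$. Let $Y_1,\dots,Y_\tau$ be uniform on $\{1,\dots,J\}$, independent of each other and of everything else. Define
\begin{equation}\label{eq:pot}
H(a)=\max_{y\in\cY}\Big\{\langle y,a\rangle+\frac{\Ent(y)}\eta\Big\},\qquad
\Phi_t(r)=\E_Y\,H\Big(r+\sum_{s=t+1}^\tau w_s(e_{Y_s}-q)\Big).
\end{equation}
Note that $\psi\le H\le\psi+\Delta$.

\begin{algorithm}[ht]
\caption{Learn, Steer and Close}\label{alg}
\begin{algorithmic}[1]
\Require Horizon $T$, parameter $\epsilon$, and a rule.
\State Pack the first $n$ items by Proposition~\ref{prop:ll}, and define the types.
\State $\textsc{Order}(6Lq)$, and set $r_0=4Lq$.
\For{$t=1,\dots,\tau$}
\State Set $p_t=\nabla\Phi_t(r_{t-1})$.
\State Choose $a_t\in A$ minimizing $\psi(b_t+\lambda_ta)-\lambda_t\langle p_t,a\rangle$, and set $x_t=b_t+\lambda_ta_t$.\label{line:min}
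\State Observe and $\textsc{Place}$ item $n+t$. Set $r_t=r_{t-1}+V_t-\lambda_ta_t$.
\State If $L$ divides $t$ or $t=\tau$, $\textsc{Order}$ the sum of those $x_s$, $s\le t$, not yet ordered.
\EndFor
\State $\textsc{Order}(R)$, where $R=4Lq+S_\tau-\sum_{t\le\tau}x_t$.
\State $\textsc{Place}$ the last $10L$ items as they arrive.
\end{algorithmic}
\end{algorithm}

In Algorithm~\ref{alg}, $x_t$ is the fractional supply of slots planned at step $t$. The first order is a safety stock that prevents overflow while steering. The last order cancels the difference between supply and demand.

\subsection{Analysis of the Packing Dynamic}

Let $\nu$ be a nonnegative measure on keys, which we also view as a measure on sizes, and let $a$ be its vector of type masses. Then
\begin{equation}\label{eq:round}
\|a-\nu\|_K\le\max_ja_j.
\end{equation}
Indeed, rounding type $j$ up to $s_j$ moves mass into an upper interval $I$ only for the first $j$ with $s_j\in I$.

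\begin{lemma}\label{lem:sample}
In both models:
\begin{enumerate}
\item[(a)] $\prob(\cG^c)\le T^{-3}$, and $\E\|P_t-q\|_1\le2\epsilon$ for $t\le\tau$;
\item[(b)] $L\|q-\mu\|$ and $\|S_M-S_\tau-10Lq\|$ have expectation $O(\sqrt L)$;
\item[(c)] $\|\sum_{t\le n}\delta_{X_t}-nF\|_K$, $L\|q-F\|_K$ and $T\|\mu-F\|_K$ have expectation $O(\sqrt L)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a) and (b) we may take the keys to be i.i.d.\ uniform on $[0,1]$. In the stochastic model this is the probability integral transform. In the permutation model the quantities depend only on the ranks, which form a uniform permutation.

Let $\theta_j$ be the length of the $j$th interval, so that $\mu=\theta$ in the stochastic model. This length is a sum of $k$ spacings, so $\prob(\theta_j\le x)=\prob(\mathrm{Bin}(n,x)\ge k)$. By Chernoff's bound, $|J\theta_j-1|\le\epsilon/3$ except with probability $e^{-\Omega(\epsilon^2k)}$. Given such a $\theta$, the count of type $j$ in a fixed run is binomial with mean at least $k/2$. It is within a factor $1\pm\epsilon/3$ of its mean except with probability $e^{-\Omega(\epsilon^2k)}$. A union bound and \eqref{eq:par} give $\prob(\cG^c)\le T^{-3}$. The vector $P_t$ is either $\mu$ or the frequency vector of the run of remaining items, so $P_t\in A$ on $\cG$. This proves (a).

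By the Dvoretzky--Kiefer--Wolfowitz inequality, the empirical distribution of $i$ independent samples has expected Kolmogorov error $O(i^{-1/2})$. The partial sums of $\theta$ are the order statistics of ranks $jk$, and those of $q$ are $jk/L$. Hence $\E\|q-\theta\|=O(L^{-1/2})$. The frequency vector of any fixed run is also within expected distance $O(L^{-1/2})$ of $\theta$. This proves (b).

The same inequality gives the first bound of (c). In the permutation model, apply it twice to bound the Kolmogorov distance between the first $n$ keys and all $T$ keys, which again depends only on ranks. Adding one item of size $1$ to the first $n$ items and rounding up gives $Lq$. Thus $\|Lq-\sum_{t\le n}\delta_{X_t}\|_K\le k+1$ by \eqref{eq:round}, which gives the second bound. Finally, on $\cG$, \eqref{eq:round} gives $\|\mu-F\|_K\le2/J$ in the stochastic model. In the permutation model it gives $M\|\mu-F\|_K\le2M/J+\|\sum_{t\le n}\delta_{X_t}-nF\|_K$.
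\end{proof}

All total costs below are $O(T)$ on every outcome, so $\cG^c$ contributes $O(1)$ to their expectations.

\begin{proposition}\label{prop:bins}
For every rule,
\[
\E[N^\pi]\le(n+6L)\varphi(F)+\E\Big[\sum_{t\le\tau}\varphi(x_t)+\varphi(R)\Big]+O(\Delta).
\]
\end{proposition}

\begin{proof}
Given their multiset, the first $n$ items arrive in random order. By Propositions \ref{prop:kk} and \ref{prop:ll}, Lemma~\ref{lem:dual}, \eqref{eq:lip} and Lemma~\ref{lem:sample}(c), they use at most $n\varphi(F)+O(\sqrt L)$ bins in expectation.

Now assume $\cG$. Each $x_t$ is nonnegative, and $R_j\ge4k-4\epsilon\tau/J\ge0$. There are at most $1/\epsilon+3\le k$ orders, and $\textsc{Order}(v)$ costs at most $\varphi(v)+O(\ln^2T)$ bins. By subadditivity, all orders together cost at most
\[
6L\varphi(q)+\sum_t\varphi(x_t)+\varphi(R)+O(\epsilon^{-1}\ln^2T).
\]
The last term is $O(\Delta)$, and $L\,\E\varphi(q)=L\varphi(F)+O(\Delta)$. It remains to count overflows.

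Consider a steering step $t\in(t_0,t_0+L]$, where $t_0$ is a multiple of $L$. Among $j_1,\dots,j_t$, type $j$ occurs at most $(1+\epsilon)(t_0+L)/J\le t_0/J+2k$ times. The number of slots of type $j$ already ordered is at least
\[
6k+(1-3\epsilon)t_0/J-k\ge t_0/J+2k.
\]
So every steering item takes a slot of its own type. The ordered vectors sum to $10Lq+S_\tau$. Hence the vector $v$ of vacant slots at the start of the closing phase satisfies $\|v-10Lq\|\le k$.

Let $j^*$ be the largest type with a vacant slot at the very end, or $0$ if there is none. An item of type at most $j^*$ neither overflows nor takes a slot of type above $j^*$, and all slots of type above $j^*$ are filled. The number of overflows is therefore
\[
\sum_{j>j^*}(S_M-S_\tau-v)_j\le\|S_M-S_\tau-10Lq\|+k.
\]
Lemma~\ref{lem:sample}(b) completes the proof.
\end{proof}

\subsection{Analysis of the Potential}

\begin{lemma}\label{lem:step}
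In \eqref{eq:pot}, allow any weights $|w_t|\le1$, and replace $\cY$ by any nonempty compact convex subset of $\{0\le y_1\le\dots\le y_J\le1\}$. Then $\Phi_t$ is differentiable. For all $r$, all $d$ with $\|d\|\le1$, and all probability vectors $P$,
\[
\big|\E_{j\sim P}\,\Phi_t\big(r+d+w_t(e_j-P)\big)-\Phi_{t-1}(r)-\langle\nabla\Phi_t(r),d\rangle\big|\le3\eta\big(\|d\|+\|P-q\|_1\big).
\]
\end{lemma}

\begin{proof}
Entropy is $1$-strongly concave in $\ell_1$ by Pinsker's inequality. So the maximizer in $H(a)$ is unique and equals $\nabla H(a)$. Let $y,y'$ be the maximizers at $a,a'$. Summation by parts gives $|\langle y-y',h\rangle|\le\|Dy-Dy'\|_1\|h\|$ for all $h$. Strong concavity gives $\|Dy-Dy'\|_1^2\le\eta\langle y-y',a-a'\rangle$. Hence
\[
|\langle\nabla H(a)-\nabla H(a'),h\rangle|\le\eta\|a-a'\|\,\|h\|.
\]
The same holds for $\Phi_t$, which is a finite average of translates of $H$. Thus the remainder $\rho(h)=\Phi_t(r+h)-\Phi_t(r)-\langle\nabla\Phi_t(r),h\rangle$ satisfies
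\[
|\rho(h)-\rho(h')|\le\eta\max\{\|h\|,\|h'\|\}\,\|h-h'\|.
\]
Since $\Phi_{t-1}(r)=\E_{j\sim q}\Phi_t(r+w_t(e_j-q))$, the quantity to be bounded is
\[
\big|\E_{j\sim P}\,\rho(d+w_t(e_j-P))-\E_{j\sim q}\,\rho(w_t(e_j-q))\big|.
\]
Both $\|e_j-P\|$ and $\|e_j-q\|$ are at most $1$. Replacing the first argument of $\rho$ by the second costs at most $2\eta(\|d\|+\|P-q\|_1)$. Then changing the law of $j$ from $P$ to $q$ costs at most $\eta\|P-q\|_1$.
\end{proof}

Define the real and the simulated noise by
\[
Z=\sum_{t\le\tau}w_t(e_{j_t}-P_t),\qquad \Xi=\sum_{t\le\tau}w_t(e_{Y_t}-q).
\]
The next proposition says that the algorithm does as well as one that knows $\mu$ and always takes $a_t=\mu$.

\begin{proposition}\label{prop:steer}
For every rule,
\begin{equation}\label{eq:steer}
\E\Big[\sum_{t\le\tau}\varphi(x_t)+\varphi(r_\tau)\Big]\le\E\Big[\sum_{t\le\tau}\varphi(b_t+\lambda_t\mu)+\varphi(4Lq+\Xi)\Big]+O(\Delta).
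\end{equation}
Moreover, for every fixed $r\in\mathbb R^J$ and either sign,
\begin{equation}\label{eq:swap}
\E\varphi(r\pm Z)=\E\varphi(r\pm\Xi)+O(\Delta).
\end{equation}
\end{proposition}

\begin{proof}
Work on the event $\{\mu\in A\}$, which is $\cF_0$-measurable and contains $\cG$. Put $d_t=\lambda_t(\mu-a_t)$. Then $\|d_t\|\le2\epsilon$ and $r_t=r_{t-1}+d_t+w_t(e_{j_t}-P_t)$. Comparing $a_t$ with $\mu$ in line~\ref{line:min} gives $\psi(x_t)+\langle p_t,d_t\rangle\le\psi(b_t+\lambda_t\mu)$. By Lemma~\ref{lem:step},
\[
\psi(x_t)+\E[\Phi_t(r_t)\mid\cF_{t-1}]\le\psi(b_t+\lambda_t\mu)+\Phi_{t-1}(r_{t-1})+3\eta(2\epsilon+\|P_t-q\|_1).
\]
Take expectations and sum over $t$. By Lemma~\ref{lem:sample}(a), the errors total at most $12\eta\epsilon T=12\Delta$. Also $\Phi_\tau=H\ge\psi$ and $\Phi_0(r_0)\le\E_Y\psi(4Lq+\Xi)+\Delta$. This proves \eqref{eq:steer} with $\psi$ in place of $\varphi$.

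By \eqref{eq:psi}, it remains to check that the arguments on the right are nonnegative with probability $1-O(T^{-3})$. For $b_t+\lambda_t\mu$ this holds on $\cG$. Each $\Xi_j$ is a sum of independent centered terms bounded by $1$, with total variance at most $T/J\le k/\epsilon$. Bernstein's inequality gives $\prob(\Xi_j<-4k)\le e^{-\epsilon k}$, which suffices by \eqref{eq:par}.

For \eqref{eq:swap}, use Lemma~\ref{lem:step} with weights $\pm w_t$, with $d=0$, and with the closure of $\{(u(s_j))_j:u\in\cD\}$ in place of $\cY$. The corresponding $H$ lies between $\varphi$ and $\varphi+\Delta$. Summing along the partial sums of $r\pm Z$ gives $|\E H(r\pm Z)-\E H(r\pm\Xi)|\le6\Delta$.
\end{proof}

\section{Analysis for Stochastic Model}\label{sec:stoc}

We express both the offline optimum and the cost of the last order through one monotone function.

\subsection{A Gaussian Benchmark}

\begin{definition}
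Let $B$ be a standard Brownian bridge. For a distribution $F$ on $(0,1]$ and $r\ge0$, put
\[
G_F(u)=\int_0^1B(F\{u>z\})\,dz,\qquad
\gamma_F(r)=\E\sup_{u\in\cD}\big\{G_F(u)-r\,(\varphi(F)-F(u))\big\}.
\]
\end{definition}

\begin{proposition}\label{prop:width}
For every $F$, the function $\gamma_F$ is nonincreasing and $0\le\gamma_F\le1/\sqrt{2\pi}$. For $F=\mathrm{Unif}[0.4,0.6]$, it is identically $1/\sqrt{2\pi}$.
\end{proposition}

\begin{proof}
Monotonicity follows from $F(u)\le\varphi(F)$. For nonnegativity, note that $\E G_F(u)=0$ and let $F(u)$ approach $\varphi(F)$.

For an upper interval $I\subseteq(1/2,1]$, let $\alpha=F(I)$ and $\beta=F(1-I)$, and put $Q(I)=B(\alpha)+B(1-\beta)$. Let $u\in\cD$ and $I_z=\{u>1/2+z\}$. By symmetry, $\{u<1/2-z\}=1-I_z$. Only countably many level sets of $u$ have positive mass, so
\[
G_F(u)=\int_0^{1/2}Q(I_z)\,dz\le\frac12\sup_IQ(I).
\]
Write $B(x)=W(x)-xW(1)$, where $W$ is a Brownian motion, so that $W(1)$ is independent of $B$. Consider
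\[
\widetilde Q(I)=Q(I)+(\alpha-\beta)W(1)=W(\alpha)-\big(W(1)-W(1-\beta)\big).
\]
As $I$ grows, $\alpha$ and $\beta$ both grow, and $\alpha+\beta\le1$. So $\widetilde Q$ has the law of a Brownian motion observed at the times $\alpha+\beta$. Since $Q(I)=\E[\widetilde Q(I)\mid B]$, Jensen's inequality and the reflection principle give
\[
\gamma_F(0)\le\frac12\E\sup_I\widetilde Q(I)\le\frac12\E\max_{[0,1]}W=\frac1{\sqrt{2\pi}}.
\]

Now let $F=\mathrm{Unif}[0.4,0.6]$. Every $u\in\cD$ has $F(u)=1/2$, so $\gamma_F$ is constant. For $x\in[0.5,0.6]$, let $u_x$ equal $0$ on $[0,1-x)$, $1/2$ on $[1-x,x]$, and $1$ on $(x,1]$. An item larger than $x$ shares its bin only with items smaller than $1-x$, and no bin holds three items of size at least $0.4$. Thus $u_x\in\cD$, and $G_F(u_x)=\frac12Q((x,1])$. Here $\alpha=\beta$, so $Q=\widetilde Q$, and $\alpha+\beta$ ranges over all of $[0,1]$. Equality follows.
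\end{proof}

\begin{proposition}\label{prop:gauss}
Let $X_1,\dots,X_T$ be i.i.d.\ from $F$, and let $c\ge0$. Let $\omega_1,\dots,\omega_T$ be real weights with $\sigma^2=\sum\omega_t^2>0$ and $|\omega_T|+\sum_{t<T}|\omega_t-\omega_{t+1}|=O(1)$. Then
\[
\E\,\varphi\Big(cF+\sum_t\omega_t(\delta_{X_t}-F)\Big)=c\,\varphi(F)+\sigma\,\gamma_F(c/\sigma)+O(\ln^2T).
\]
\end{proposition}

\begin{proof}
Koml\'os, Major and Tusn\'ady \cite[Theorem 4]{kmt} couple i.i.d.\ uniform variables $U_t$ with independent Brownian bridges $B_t$ so that
\[
\mathcal E=\max_{i\le T}\sup_{x\in[0,1]}\Big|\sum_{t\le i}\big(\mathbf 1\{U_t\le x\}-x-B_t(x)\big)\Big|
\]
satisfies $\prob(\mathcal E>(C_1\ln T+z)\ln T)\le C_2e^{-C_3z}$ for all $z>0$, with absolute constants $C_i>0$. In particular, $\E\mathcal E=O(\ln^2T)$.

Take $X_t=F^{-1}(1-U_t)$. For every upper interval $I$ we have $\{U_t<F(I)\}\subseteq\{X_t\in I\}\subseteq\{U_t\le F(I)\}$. The bridges are continuous, so $\sum_{t\le i}(\delta_{X_t}-F)(I)$ is within $\mathcal E$ of $\sum_{t\le i}B_t(F(I))$. Let $B=\sigma^{-1}\sum\omega_tB_t$, which is a Brownian bridge. Summing by parts in $t$ and integrating over the level sets of $u$ gives
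\[
\sup_{u\in\cD}\Big|\sum_t\omega_t(\delta_{X_t}-F)(u)-\sigma G_F(u)\Big|=O(\mathcal E).
\]
The claim now follows from the definitions of $\varphi$ and $\gamma_F$.
\end{proof}

We record two consequences. Taking $c=T$ and $\omega_t=1$, and using Proposition~\ref{prop:kk} and Lemma~\ref{lem:dual}, we get
\begin{equation}\label{eq:off}
\E[\OPT(\cX_T)]=T\varphi(F)+\sqrt T\,\gamma_F(\sqrt T)+O(\ln^2T).
\end{equation}
In particular, $\CE(F)=\varphi(F)$. Next, condition on $\cF_0$ and apply Propositions \ref{prop:width} and \ref{prop:gauss} to the distribution $q$, with $c=0$. In either model, if the weights $w_t$ have total variation $O(1)$, then
\begin{equation}\label{eq:noise}
\E\varphi(\pm\Xi)\le\Big(\frac1{2\pi}\sum_{t\le\tau}w_t^2\Big)^{1/2}+O(\ln^2T).
\end{equation}

\subsection{Regret Analysis for Stochastic Model}

Write $\Reg_F(T)=\E[N^\pi]-\E[\OPT(\cX_T)]$.

\begin{theorem}[Sharp constant and $o(\sqrt T)$ regret]\label{thm:main}
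Run Algorithm~\ref{alg} with the basic rule. In (a) and (b), let $\epsilon=T^{-1/7}\ln T$.
\begin{enumerate}
\item[(a)] For every distribution $F$ on $(0,1]$,
\[
\E[N^\pi]\le T\cdot\CE(F)+\sqrt{\frac T{2\pi}}+O(T^{3/7}\ln T).
\]
The constant is optimal even offline, because
\[
\sup_F\big\{\E[\OPT(\cX_T)]-T\cdot\CE(F)\big\}=\sqrt{\frac T{2\pi}}+O(\ln^2T).
\]
\item[(b)] For every fixed $F$, $\Reg_F(T)=o(\sqrt T)$.
\item[(c)] With $\epsilon=(\ln T)^{-5}$ instead, as $\bar T\to\infty$,
\[
\sup_F\sum_{T\le\bar T}\frac{\Reg_F(T)}{T^{3/2}}=O(\ln\ln\bar T).
\]
\end{enumerate}
\end{theorem}

For comparison, a regret bound of order $\sqrt T$ gives only $O(\ln\bar T)$ in (c).

\begin{proof}
Under the basic rule, $R=r_\tau$ and $Z=S_\tau-\tau\mu$. Propositions \ref{prop:bins} and \ref{prop:steer} and Lemma~\ref{lem:sample}(c) give
\[
\E[N^\pi]\le(n+6L+\tau)\varphi(F)+\E\varphi(4Lq+S_\tau-\tau\mu)+O(\Delta).
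\]
In the last expectation, replace $q$ and $\mu$ by $F$, and $S_\tau$ by $\sum_{t\le\tau}\delta_{X_{n+t}}$. By \eqref{eq:lip}, \eqref{eq:round} and Lemma~\ref{lem:sample}, this changes it by $O(\Delta)$. By Proposition~\ref{prop:gauss}, the expectation is therefore $4L\varphi(F)+\sqrt\tau\,\gamma_F(4L/\sqrt\tau)+O(\Delta)$. Since $n+10L+\tau=T$ and $4L/\sqrt\tau\ge\epsilon\sqrt T$,
\begin{equation}\label{eq:on}
\E[N^\pi]\le T\varphi(F)+\sqrt T\,\gamma_F(\epsilon\sqrt T)+O(\Delta).
\end{equation}
For $\epsilon=T^{-1/7}\ln T$ we have $\Delta=T^{3/7}\ln T$. So (a) follows from \eqref{eq:off}, \eqref{eq:on} and Proposition~\ref{prop:width}.

Subtracting \eqref{eq:off} from \eqref{eq:on} gives
\begin{equation}\label{eq:reg}
\frac{\Reg_F(T)}{\sqrt T}\le\gamma_F(\epsilon\sqrt T)-\gamma_F(\sqrt T)+O(\sqrt{\epsilon\ln T}).
\end{equation}
The function $\gamma_F$ is bounded and monotone, so it has a limit at infinity. Both arguments in \eqref{eq:reg} tend to infinity, which proves (b).

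For (c), divide \eqref{eq:reg} by $T$ and sum. The errors $O(1/(T\ln^2T))$ have a bounded sum. By monotonicity we may replace $\epsilon$ by $\bar\epsilon=(\ln\bar T)^{-5}$ inside $\gamma_F$. For $z\in(0,1/\sqrt{2\pi}]$, consider the horizons $T$ with $\gamma_F(\sqrt T)<z\le\gamma_F(\bar\epsilon\sqrt T)$. Any two of them have ratio less than $\bar\epsilon^{-2}$, so their reciprocals sum to at most $1+2\ln(1/\bar\epsilon)$. Integrating over $z$ proves (c).
\end{proof}

\subsection{A Smaller Constant against the Hindsight Optimum}

Theorem~\ref{thm:main}(a) and \eqref{eq:off} bound the worst-case regret by $(1/\sqrt{2\pi}+o(1))\sqrt T$, about $0.399\sqrt T$. For regret this constant is not optimal. The hindsight optimum itself pays for sampling noise, so the plans $x_t$ can absorb noise of the same variance at no additional regret.

\begin{theorem}[Worst-case regret for stochastic model]\label{thm:hind}
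There is a rule for which Algorithm~\ref{alg}, with $\epsilon=T^{-1/7}\ln T$, satisfies $\sup_F\Reg_F(T)\le0.3\sqrt T$ for all sufficiently large $T$.
\end{theorem}

\begin{proof}
For an integer $m$, let $\kappa_i=\sqrt{(i-1)/m}\,(1-i/m)$, so that $\kappa_1=\kappa_m=0$. As $m\to\infty$,
\[
\Lambda_m:=\frac1m\sum_{i=1}^m(1-\kappa_i)^2\longrightarrow\int_0^1\big(1-\sqrt x(1-x)\big)^2dx=\frac{11}{20}.
\]
Since $\sqrt{11/(40\pi)}<0.296$, we can fix an absolute constant $m$ with $\sqrt{\Lambda_m/(2\pi)}\le0.298$.

\emph{The rule.} Split the steering phase into $m$ segments of length $\ell=\lfloor\tau/m\rfloor\ge L$. Let $f_i$ be the type frequency vector of segment $i$, and let $\bar f_i=(f_1+\dots+f_i)/i$. Use the basic rule in segment $1$ and in the fewer than $m$ leftover steps. In segment $i\ge2$, use
\[
\lambda_t=w_t=1-\kappa_i,\qquad V_t=\lambda_te_{j_t},\qquad
b_t=\kappa_i\bar f_{i-1}+\sum_{h=2}^{i-1}\frac{\kappa_h}{m-h}(f_h-\bar f_{h-1}).
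\]
Definition~\ref{def:rule} is satisfied, because $\sum_{h<m}\kappa_h/(m-h)\le1$ and all $f_i,\bar f_i$ lie in $A$ on $\cG$. The term indexed by $h$ appears in $m-h$ segments. Hence
\[
\sum_tb_t=\ell\sum_i\kappa_if_i=\sum_t(1-\lambda_t)e_{j_t},
\]
and again $R=r_\tau$.

\emph{The cost of the plans.} In segment $i\ge2$ we can write $b_t+\lambda_t\mu=\mu+\sum_{h<i}\beta_h(f_h-\mu)$ with deterministic $\beta_h$ and $\sum|\beta_h|\le3$. As linear combinations of $f_1,\dots,f_{i-1}$, the expressions $\bar f_{i-1}$ and $f_h-\bar f_{h-1}$, $2\le h<i$, have mutually orthogonal coefficient vectors. Their squared lengths are $1/(i-1)$ and $h/(h-1)$. With $x=i/m$, this gives
\[
m\sum_h\beta_h^2=(1-x)^2+\sum_{h=2}^{i-1}\frac h{m^2}\le(1-x)^2+\frac{x^2}2\le1-\frac1{2m}.
\]
On $\cG$, \eqref{eq:round} shows that $T(b_t+\lambda_t\mu)$ is within $O(T/J)$, in $\|\cdot\|_K$, of
\[
TF+\sum_s\omega_s(\delta_{X_{n+s}}-F),
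\]
where $\omega_s=T\beta_h/\ell$ in segment $h<i$ and $\omega_s=0$ elsewhere. These weights have total variation $O(1)$. Since $m\ell/T\to1$, they satisfy $\sigma^2=T^2\sum\beta_h^2/\ell\le T$ for large $T$. Propositions \ref{prop:width} and \ref{prop:gauss} yield
\[
T\,\E\varphi(b_t+\lambda_t\mu)\le T\varphi(F)+\sqrt T\,\gamma_F(\sqrt T)+O(\Delta).
\]
By Lemma~\ref{lem:sample}(c), the same bound holds at the steps that use the basic rule.

\emph{The last order.} We have $\sum w_t^2\le\Lambda_mT+m$. By subadditivity, Lemma~\ref{lem:sample}(c) and \eqref{eq:noise},
\[
\E\varphi(4Lq+\Xi)\le4L\varphi(F)+0.298\sqrt T+O(\Delta).
\]
Propositions \ref{prop:bins} and \ref{prop:steer} now give
\[
\E[N^\pi]\le T\varphi(F)+\sqrt T\,\gamma_F(\sqrt T)+0.298\sqrt T+O(\Delta).
\]
Subtracting \eqref{eq:off} finishes the proof.
\end{proof}

\section{Random Permutation Model and Approximate Algorithms}\label{sec:perm}

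\subsection{Random Permutation Model}

Under sampling without replacement, $e_{j_t}$ is no longer a conditionally unbiased estimate of $\mu$. We correct it using the items already seen.

\begin{theorem}[Regret for random permutation model]\label{thm:perm}
There is a rule for which Algorithm~\ref{alg}, with $\epsilon=T^{-1/7}\ln T$, satisfies
\[
\E[N^\pi]\le\OPT(\cX_T)+\sqrt{\frac{2T}{3\pi}}+O(T^{3/7}\ln T)
\]
for every list $\cX_T$ presented in uniformly random order.
\end{theorem}

\begin{proof}
Take
\[
\lambda_t=1,\qquad b_t=0,\qquad w_t=\frac{M-t+1}M,\qquad V_t=\frac{S_{t-1}}M+w_te_{j_t}.
\]
This is a rule because $M\mu=S_{t-1}+(M-t+1)P_t$. The weights are monotone, and $\sum w_t^2\le M/3+1\le T/3$.

We have $r_\tau=4Lq+\tau\mu+Z-\sum_ta_t$, so $R=r_\tau-Z+(S_\tau-\tau\mu)$. Therefore
\[
\varphi(R)\le\varphi(r_\tau)+\varphi(-Z)+\|S_\tau-\tau\mu\|.
\]
Since $S_\tau-\tau\mu=10L\mu-(S_M-S_\tau)$, the last term has expectation $O(\Delta)$ by Lemma~\ref{lem:sample}(b). Proposition~\ref{prop:bins}, both parts of Proposition~\ref{prop:steer}, subadditivity and Lemma~\ref{lem:sample}(c) give
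\[
\E[N^\pi]\le T\varphi(F)+\E\varphi(\Xi)+\E\varphi(-\Xi)+O(\Delta).
\]
By Lemma~\ref{lem:dual}, $T\varphi(F)=\OPT_f(\cX_T)\le\OPT(\cX_T)$. By \eqref{eq:noise}, each of the two expectations on the right is at most $\sqrt{T/(6\pi)}+O(\ln^2T)$.
\end{proof}

\subsection{Approximate Oracles}

\begin{theorem}[Running time]
For rational sizes given in binary, Algorithm~\ref{alg} has a randomized polynomial-time implementation that satisfies Theorems \ref{thm:main}--\ref{thm:perm}.
\end{theorem}

\begin{proof}
Labels of $O(\ln T)$ bits are distinct with probability at least $1-T^{-3}$, so only the computation of $a_t$ needs attention. It suffices to solve line~\ref{line:min} with expected additive error $O(1/T)$, using fresh randomness that we include in $\cF_{t-1}$. This adds $O(1)$ to \eqref{eq:steer}.

We first approximately maximize $f(y)=\langle y,a\rangle+\zeta\Ent(y)$ over $\cY$, where $\zeta\in\{0,1/\eta\}$ and $\|a\|_1=O(T)$. As in \cite{kk}, use the ellipsoid method with a knapsack FPTAS of accuracy $\delta$. If the current center $y$ is not interior to $\{0\le y_1\le\dots\le y_J\le1\}$, cut with the corresponding inequality. Otherwise the FPTAS either finds a violated constraint \eqref{eq:dual}, with which we cut, or certifies that $y/(1+\delta)\in\cY$. In the last case, record $y$ and cut with $\nabla f(y)$.

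The set $\cY$ contains $\{0\le y_1\le\dots\le y_J\le s_1\}$, which has volume $s_1^J/J!$. Let $y^*$ maximize $f$ on $\cY$. After polynomially many steps, some point of $(1-\delta)y^*+\delta\cY$ has been cut off, necessarily by a gradient cut. Thus the best recorded point, divided by $1+\delta$, is feasible and within $T^{O(1)}\sqrt\delta$ of the maximum. We take $\delta$ to be a sufficiently small inverse power of $T$.

For $\zeta=1/\eta$, strong concavity shows that this computes $\nabla H(a)$ to any inverse-polynomial accuracy. Averaging over $T^4$ independent draws of $(Y_s)$ estimates each coordinate of $p_t\in[0,1]^J$ with expected error $O(T^{-2})$. Points of $A$ have coordinates at most $2/J$, so the largest resulting error in the objective of line~\ref{line:min} has expectation $O(T^{-2})$. For $\zeta=0$, the procedure gives approximate subgradients of $\psi$, which lie in $[0,1]^J$. The projected subgradient method on the box $A$ then reaches error $1/T$ in polynomially many steps.
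\end{proof}

\section{Discussions}\label{sec:disc}

With a known horizon, an online algorithm that does not know $F$ matches the $\sqrt T$ term of the offline optimum, both for each fixed distribution and in the worst case over distributions. Our bounds are asymptotic. We have not optimized the error $O(T^{3/7}\ln T)$ and claim no improvement for moderate $T$.

We have not determined the optimal worst-case constant for regret against the hindsight optimum. In the stochastic model, Theorem~\ref{thm:hind} shows that it is strictly smaller than the optimal constant $1/\sqrt{2\pi}$ for the benchmark $T\cdot\CE(F)$. In the random permutation model it is at most $\sqrt{2/(3\pi)}$. We do not know whether the two models have the same constant.

\end{document}
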